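\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[total={6in, 8in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,braket,cite,algorithm,algorithmic,hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{prob}{Problem}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\E}{\mathbb E}
\newcommand{\Ot}{\widetilde{\mathcal O}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\clip}{clip}

\title{Near-optimal Hamiltonian sparsity testing through second-order energy shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how much evolution time is needed to decide whether a Hamiltonian of norm at most $L$ is $\epsilon_1$-close to or $\epsilon_2$-far from having $M$ Pauli terms, in the normalized Frobenius norm. With forward time evolution alone, we show that the answer is
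\[
\widetilde\Theta\left(\frac{\sqrt M}{\epsilon_2-\epsilon_1}+\frac{L}{\epsilon_2^2-\epsilon_1^2}\right).
\]
The best earlier tester takes time $\Ot(LM/(\epsilon_2-\epsilon_1)^2)$, and earlier lower bounds gave only the second term. Our tester reads the distance to sparsity from the energy shifts of many weakly driven probes that share their queries. The same method gives near-optimal tolerant testers for emptiness and locality.
\end{abstract}

\section{Introduction}

A quantum device can be calibrated only as well as its Hamiltonian is known. A general $n$-qubit Hamiltonian has exponentially many parameters, so efficient methods for recovering it from its dynamics rely on structure. One of the weakest useful assumptions is that the Hamiltonian is \emph{$M$-sparse}, meaning that at most $M$ of its Pauli coefficients are nonzero.

Heisenberg-limited learning of many-body Hamiltonians was first achieved for a known interaction structure \cite{HTFS}, and was later extended to sparse Hamiltonians with unknown terms \cite{Ma,Zhao,Hu}. Sinha and Tong \cite{ST} and Abbas et al.\ \cite{Abbas} showed that forward evolution for total time $\Ot(M/\epsilon)$ determines every coefficient to error $\epsilon$. These guarantees presuppose sparsity, and one would like to check this assumption at a lower cost than that of learning.

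This check is \emph{sparsity testing}, one of several Hamiltonian property testing problems \cite{BCO,ADE,KL}. Given that $\|H\|\le L$, a tolerant tester distinguishes distance at most $\epsilon_1$ from distance at least $\epsilon_2$. The intolerant case is $\epsilon_1=0$, $\epsilon_2=\epsilon$. Improving on \cite{ADE}, Sinha and Tong \cite{ST} solved the intolerant problem in time $\Ot(LM^{1.5}/\epsilon+LM/\epsilon^2)$ by learning a sparse approximation and testing the remainder. Kale and Kallaugher \cite{KK} recently reached $\Ot(LM/(\epsilon_2-\epsilon_1)^2)$ for the tolerant problem by sampling from the Pauli spectrum. On the other side, Escudero Guti\'errez, Lee and Zur \cite{ELZ} proved that distinguishing $H=0$ from $\|H\|_F\ge\epsilon$ takes forward time $\Omega(L/\epsilon^2)$, and asked about an optimal lower bound for sparsity testing. From their result, \cite{KK} derived the bound $\Omega(L/(\epsilon_2^2-\epsilon_1^2))$, which does not grow with $M$.

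In this work we determine the total evolution time of sparsity testing up to logarithmic factors. Theorem~\ref{thm:test} gives a tester that uses only forward, uncontrolled evolution, for total time
\[
\Ot\left(\frac{\sqrt M}{\epsilon_2-\epsilon_1}+\frac{L}{\epsilon_2^2-\epsilon_1^2}\right),
\]
independently of $n$. In the setting of \cite{ST} this is $\Ot(\sqrt M/\epsilon+L/\epsilon^2)$. Theorem~\ref{thm:lower} shows that both terms are necessary when $\epsilon_2/L$ is below a fixed constant and $n$ is large. The first is necessary even with time reversal. Testing is therefore strictly cheaper than learning: for $\epsilon$ a small constant times $LM^{-1/4}$, our tester takes time $\Ot(\sqrt M/\epsilon)$, whereas learning to Frobenius error $\epsilon$ takes $\Omega(M^{3/4}/\epsilon)$ even for 2-local Hamiltonians \cite{ShinTong}. Along the way, Theorem~\ref{thm:empty} tests emptiness and locality in time $\Ot(L/(\epsilon_2^2-\epsilon_1^2))$, which closes the gaps left for those problems in \cite{KK}.

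The tester uses a small \emph{probe} system whose energy shift, at second order in a weak drive, is a nonlinear sum over all Pauli coefficients. The shifts of many probes add coherently. The expensive part of their dynamics can be implemented jointly, at a cost that grows only as the square root of the number of excited probes. With forward evolution this saving applies to centered queries, and the main technical step is to center them without knowing $H$.

Several ingredients have precedents. Extracting a perturbative response from an isolated eigenvalue by extrapolation is the eigenphase engineering of Shin and Tong \cite{ShinTong}, who use first-order responses. Our simulations use Zeno projections, as in the Trotterized postselection of \cite{KL}. Adding phases across copies underlies parallel amplitude estimation \cite{OWY}, and square-root savings from randomly signed sums underlie the estimation of many observables \cite{Huggins,WYY}. Square-root testers for support size are known when the sampler can be inverted \cite{BGY}. Our lower bound is an analogue of moment matching \cite{WY,KMSS}, built on the classical example of distinct characteristic functions that agree on an interval \cite{Feller}.

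Our results concern total evolution time only. The tester uses many ancillas and fast multi-qubit control, and we claim no improvement in gate count or number of queries, nor in the learning bound of \cite{ST}.

\paragraph{Notations.}
Let $d=2^n$, and let $P_x$, $x\in\{0,1\}^{2n}$, be the Pauli operators, with $P_0=I$. For a real vector $v$ indexed by $x\ne0$, put $P(v)=\sum_xv_xP_x$. The standard basis vectors are $\mathbf 1_x$. We write $\|\cdot\|$ for the spectral or Euclidean norm, and $\|Y\|_F^2=\Tr[Y^\dagger Y]/d$. Throughout, $H=P(\mu)$ is traceless and $\|H\|\le L$, so that
\[
\|\mu\|=\|H\|_F\le L,\qquad \Tr[HP(v)]/d=\ip\mu v .
\]
If $|\mu_{(1)}|\ge|\mu_{(2)}|\ge\cdots$ are the sorted coefficients, the distance from $H$ to the $M$-sparse Hamiltonians is
\[
D_M(H)=\Big(\sum_{i>M}\mu_{(i)}^2\Big)^{1/2}.
\]
With $\ket\Phi$ denoting $n$ Bell pairs, the states $\ket{P_x}=(P_x\otimes I)\ket\Phi$ form an orthonormal basis, and $(H\otimes I)\ket\Phi=\sum_x\mu_x\ket{P_x}$.

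An algorithm interleaves queries $e^{-iHt}$, $t\ge0$, with arbitrary operations that do not depend on $H$. Its total evolution time is the sum of the query durations, maximized over measurement records. The notation $\Ot$ hides powers of logarithms of the dimensionless parameters, including $1/\delta$, and hides no dependence on $n$. Finally, $\sinc y=(\sin y)/y$.

\section{Energy Shift Bounds}

We first describe the dynamics that forward evolution can produce. A Hamiltonian on a finite register has \emph{rate} $r$ if it has the form
\[
K=C+\sum_ir_iW_i^\dagger(H\otimes I)W_i,\qquad r_i\ge0,\quad\sum_ir_i\le r,
\]
where the Hermitian operator $C$, the isometries $W_i$ and the numbers $r_i$ are known. Rates add under sums.

\begin{fact}\label{fact:rate}
Evolution for duration $t$ under a Hamiltonian $K$ of rate $r$ can be implemented to any prescribed accuracy with total evolution time $rt$. If $\Pi$ is a known projector on another register, then $\Pi\otimes K$ has rate $r$. If $\rho_c$ are known $n$-qubit states, then $\sum_c\Tr[H\rho_c]\proj c$ has rate $1$.
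\end{fact}

\begin{proof}
Apply an isometry $W$, query $e^{-iHs/N}$, measure $WW^\dagger$, and undo $W$. After $N$ repetitions, the branch on which every measurement succeeds carries the operator
\[
\big(W^\dagger(e^{-iHs/N}\otimes I)W\big)^N=e^{-isW^\dagger(H\otimes I)W}+\mathcal O(L^2s^2/N).
\]
The other branches therefore have probability $\mathcal O(L^2s^2/N)$. The evolution time is $s$ for every $N$. The Lie--Trotter formula combines such terms with $C$.

For $\Pi\otimes K$, keep the control register, apply $W_i$ on the range of $\Pi$, and otherwise give the oracle half of a fresh $\ket\Phi$. The latter branch contributes $\Tr[H]/d=0$. For the last claim, let $W$ attach a purification of $\rho_c$ to $\ket c$.
\end{proof}

By subdividing time, the same holds for piecewise Lipschitz time dependence. These simulation errors can be made arbitrarily small without extra evolution time, so we omit them from now on.

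\begin{fact}[Robust frequency estimation \cite{KLY,Ma}]\label{fact:freq}
Suppose that $|\omega|\le\omega_{\max}$ and that $(\ket0+e^{-i\omega t}\ket1)/\sqrt2$ can be prepared for any $t\ge0$. Then $\omega$ can be estimated to error $\eta$, with probability at least $1-\delta$, from preparations whose values of $t$ sum to $\eta^{-1}\,\mathrm{polylog}(2+\omega_{\max}/\eta,\,1/\delta)$.
\end{fact}

\begin{fact}\label{fact:linear}
For a known vector $v$, the number $\ip\mu v$ can be estimated to error $\eta$, with probability at least $1-\delta$, in total evolution time $\Ot(\|v\|/\eta)$.
\end{fact}

\begin{proof}
Since $P(v)$ is traceless, its positive and negative parts give $P(v)=db(\rho_+-\rho_-)$ for states $\rho_\pm$, where $b=\Tr|P(v)|/(2d)\le\|v\|/2$. The qubit Hamiltonian with levels $\Tr[H\rho_\pm]$ has rate $1$ and splitting $\ip\mu v/b$. Apply Fact~\ref{fact:freq} with error $\eta/b$.
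\end{proof}

Nonlinear information about $H$ will come from second-order perturbation theory \cite{Kato}, which we need in the following quantitative form.

\begin{thm}\label{thm:shift}
Let $\Omega$ be Hermitian, with kernel spanned by a unit vector $\ket e$ and all other eigenvalues of modulus at least $1$. Let $J$ be Hermitian with $\|J\|\le L$ and $\braket{e|J|e}=0$. Put $K(a)=\Omega+aJ$ and $\ket w=\Omega^{-1}J\ket e$, with the inverse taken on the complement of $\ket e$.
\begin{enumerate}
\item[(a)] For complex $|a|\le1/(4L)$, $K(a)$ has exactly one eigenvalue $E(a)$ of modulus less than $1/2$. It and its spectral projector $\Pi(a)$ are analytic, $|E(a)|\le|a|L$, and $\Pi(a)$ has trace norm at most $2$. For Hermitian $Q$ with $Q\ket e=0$,
\[
E(a)=-a^2\braket{w|\Omega|w}+\mathcal O(a^3),\qquad \Tr[\Pi(a)Q]=a^2\braket{w|Q|w}+\mathcal O(a^3).
\]
\item[(b)] For real $0\le a\le1/(4L)$, the other eigenvalues have modulus at least $3/4$, and the unit eigenvector $\ket{\psi(a)}$ for $E(a)$ satisfies $|\braket{e|\psi(a)}|^2\ge3/4$. The state $\ket{\psi(a)}$ and all states $e^{-iK(a)t}\ket e$ have squared norm at most $16a^2\|w\|^2$ on the complement of $\ket e$.
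\end{enumerate}
\end{thm}

\begin{proof}
The spectrum of $K(a)$ lies within $|a|L\le1/4$ of that of $\Omega$, and $\|(\zeta-K(a))^{-1}\|\le4$ on the circle $|\zeta|=1/2$. Integrating the resolvent over this circle gives an analytic projector $\Pi(a)$ of norm at most $2$. Its rank is constant, hence equal to one, and $E(a)=\Tr[K(a)\Pi(a)]$.

For real $a$, write $\ket\psi=\beta\ket e+\ket{\psi_\perp}$, and let $J_\perp$ be the compression of $J$ to the complement of $\ket e$. The two components of the eigenvalue equation are
\[
\ket{\psi_\perp}=-a\beta\big(I+\Omega^{-1}(aJ_\perp-E)\big)^{-1}\ket w,\qquad E\beta=a\braket{e|J|\psi_\perp}.
\]
Thus $\ket{\psi_\perp}=-a\beta\ket w+\mathcal O(a^2)$, which gives both expansions. Since $\|aJ_\perp-E\|\le1/2$, we also get $\|\psi_\perp\|\le2|a|\|w\|\le1/2$. Finally, $\ket e-\bar\beta\ket\psi$ has norm $\|\psi_\perp\|$, so the component of $e^{-iKt}\ket e$ orthogonal to $\ket e$ has norm at most $2\|\psi_\perp\|$.
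\end{proof}

To use this theorem we must prepare $\ket{\psi(a)}$ and isolate the coefficient of $a^2$. For an integer $p\ge2$, which will be logarithmic in the problem parameters, set
\[
\bar a=\frac1{4Lp},\qquad T_0=8p,\qquad G=\frac{4p^4}{\bar a^2}=64L^2p^6 .
\]

\begin{lem}[Filtering]\label{lem:filter}
Given an upper bound on $\|\Omega\|$, there is a known finitely supported distribution $q$ on $[0,T_0]$ with the following property for $0\le a\le\bar a$. Prepare a clock in the state $\sum_\tau\sqrt{q(\tau)}\ket\tau$, apply $e^{-iK(a)\tau}$ to $\ket e$ controlled on the clock, and test whether the clock is still in its initial state. The test passes with probability at least $1/2$, and then leaves a state within trace distance $2^{-p}$ of $\ket{\psi(a)}$.
\end{lem}

\begin{proof}
The passing branch is $F(K(a))\ket e$, where $F(\omega)=\E e^{-i\omega\tau}$. If $\tau$ is a sum of $p$ independent uniform variables on $[0,8]$, then $|F(\omega)|=|\sinc4\omega|^p$. This is at most $3^{-p}$ for $|\omega|\ge3/4$ and at least $11/12$ for $|\omega|\le1/(4p)$. Round $\tau$ to a grid so fine that the weaker bounds $2^{-p}$ and $5/6$ hold on the spectrum of $K(a)$. Both claims now follow from Theorem~\ref{thm:shift}, as $\frac34(\frac56)^2>\frac12$.
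\end{proof}

\begin{lem}[Extrapolation]\label{lem:extra}
Let $a_i=i\bar a/(2p^2)$ for $0\le i\le2p^2$. There are real weights $\gamma_i$ with $\sum_i|\gamma_i|\le G$ such that
\[
\Big\|\sum_i\gamma_ih(a_i)-\tfrac12h''(0)\Big\|\le G\,2^{-p}\max_{|a|\le1/(4L)}\|h(a)\|
\]
for every scalar- or vector-valued $h$ analytic on the disc $|a|\le1/(4L)$.
\end{lem}

\begin{proof}
A real polynomial $R$ of degree at most $p$ obeys Markov's inequality $\max|R'|\le(2p^2/\bar a)\max|R|$ on $[0,\bar a]$. Every point of this interval is within $\bar a/(4p^2)$ of a node, so $\max|R|\le2\max_i|R(a_i)|$. Two more uses of Markov's inequality give $|R''(0)/2|\le G\max_i|R(a_i)|$. By the Hahn--Banach theorem, some weights with $\sum_i|\gamma_i|\le G$ are exact on all such polynomials. Since $\bar a$ is at most half the radius of the disc, Cauchy's estimates bound the degree-$p$ Taylor remainder of $h$ on $[0,\bar a]$ by $2^{-p}\max\|h\|$.
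\end{proof}

\section{Emptiness Testing}

These tools already settle the simplest testing problem, which shows the method with a single probe.

\begin{prob}[Tolerant Emptiness Testing]\label{prob:empty}
Given a known set $S$ of nonzero labels and $0\le\epsilon_1<\epsilon_2\le L$, decide whether $W_S=\sum_{x\in S}\mu_x^2$ is at most $\epsilon_1^2$ or at least $\epsilon_2^2$.
\end{prob}

When $S$ contains every nonzero label, this is the emptiness problem of \cite{ST}. When $S$ consists of the Pauli operators above a given weight, it is locality testing.

\begin{thm}\label{thm:empty}
For $0<\xi\le L^2$, the weight $W_S$ can be estimated to error $\xi$, with probability at least $1-\delta$, in total evolution time $\Ot(L/\xi)$. Hence Problem~\ref{prob:empty} can be decided in total evolution time $\Ot(L/(\epsilon_2^2-\epsilon_1^2))$.
\end{thm}

\begin{proof}
Let $S'$ consist of the remaining nonzero labels. Apply Theorem~\ref{thm:shift} with $\ket e=\ket\Phi$, $J=H\otimes I$ and
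\[
\Omega_\pm=\sum_{x\in S}\proj{P_x}\pm\sum_{x\in S'}\proj{P_x}.
\]
Then $K(a)$ has rate $a$, and the coefficient of $a^2$ in $E(a)$ is $-(W_S\pm W_{S'})$. Let $p$ be a large multiple of $\log(2L^2/(\xi\delta))$. For each sign and each node $a_i$, prepare $\ket{\psi(a_i)}$ with at most $p$ attempts of Lemma~\ref{lem:filter}. Then estimate $E(a_i)$ to error $\xi/(2G)$, with failure probability $2^{-p}$, using $\proj1\otimes K(a_i)$ and Fact~\ref{fact:freq}. By Lemma~\ref{lem:extra} this gives both numbers $W_S\pm W_{S'}$ to error $\xi/2+G2^{-p}\le\xi$, except with probability $\mathcal O(p^22^{-p})\le\delta$. The evolution time is $\Ot(\bar aG/\xi)=\Ot(L/\xi)$. For the decision problem take $\xi=(\epsilon_2^2-\epsilon_1^2)/3$.
\end{proof}

\section{Capped Pauli Weight Estimation}

In sparsity testing the relevant set of labels is unknown. We avoid finding it by working with the \emph{capped weight}
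\[
A(u)=\sum_x\min\{\mu_x^2,u\},\qquad\text{for which}\qquad D_M(H)^2=\max_{u\ge0}\,[A(u)-Mu].
\]
To turn this into an energy shift, we replace the minimum by a rational function. For an integer $k\ge2$, define
\[
m_k(r)=1-\frac1{1+r+\dots+r^{k-1}},\qquad A_k(u)=u\sum_xm_k(\mu_x^2/u).
\]
The following properties are proved in Appendix~\ref{app:cap}.

\begin{lem}\label{lem:cap}
The function $m_k$ is concave on $[0,\infty)$ and satisfies:
\begin{enumerate}
\item[(a)] $(1-1/k)\min\{r,1\}\le m_k(r)\le\min\{r,1\}$;
\item[(b)] $m_k(r)\ge r(1-r^{k-1})$ for $r\le1$, and $m_k(r)\ge1-r^{-(k-1)}$ for $r\ge1$;
\item[(c)] with $\theta_j=\pi j/k$, for all real $y$,
\[
m_k(y^2)=\frac2k\sum_{j=1}^{k-1}\frac{y^2\sin^2\theta_j}{(y-\cos\theta_j)^2+\sin^2\theta_j}.
\]
\end{enumerate}
\end{lem}

\begin{prob}[Capped Weight Estimation]\label{prob:cap}
Given $u,\xi\in(0,L^2]$, $k\ge2$ and an upper bound $\bar A\ge A(u)$, estimate $A_k(u)$ to error $\xi$.
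\end{prob}

\begin{thm}\label{thm:cap}
Problem~\ref{prob:cap} can be solved with probability at least $1-\delta$ in total evolution time
\[
T=\Ot\left(\frac L\xi+\sqrt{\frac{k\bar A}{u\,\xi}}+\frac k{\sqrt u}\right).
\]
\end{thm}

The proof occupies the rest of this section. We may assume $\bar A\le L^2$. Put $\lambda=\sqrt u$, $\Xi=k+L^2/\xi+L^2/u$ and $p=\lceil C\log\Xi\rceil$, where $C$ is a large absolute constant. We call an error \emph{negligible} if it is at most $2^{-p}$ times a fixed polynomial in $\Xi$ and $p$. Let $B=\lceil8G/(k\xi)\rceil$, let $B_*$ be the least power of two that is at least $48(B+p)$, and set
\[
\sigma^2=\frac{16\bar a^2\bar AB_*k^2}{u},\qquad\Lambda=12p\Big(\sigma+\frac k\lambda\Big).
\]
Since $B_*=\Ot(1+L^2/(k\xi))$, $\bar A\le L^2$ and $\lambda\le L$, we have
\begin{equation}\label{eq:budget}
\Lambda+\bar akB_*=\Ot\left(\frac L\xi+\sqrt{\frac{k\bar A}{u\,\xi}}+\frac k\lambda\right).
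\end{equation}

\subsection{Probes}

For $1\le j\le k-1$, let $c_j=\lambda\cos\theta_j$ and $z_j=\lambda\sin\theta_j$. From $\sin\theta_j\ge2\min\{j,k-j\}/k$ and $p\ge1+\ln k$ we get
\begin{equation}\label{eq:z}
\frac1{z_j}\le\frac k\lambda,\qquad\sum_j\frac1{z_j}\le\frac{kp}\lambda,\qquad\sum_j\frac1{z_j^2}\le\frac{k^2}u .
\end{equation}
A \emph{probe of type $j$} consists of $2n+1$ qubits, with reference state $\ket e=\ket\Phi\ket0$. Its Hamiltonian is $K_j(a)=\Omega_j+aH\otimes I$, where
\[
\Omega_j=\proj\Phi\otimes\proj1+\sum_{x\ne0}\proj{P_x}\otimes\Big(Z+\frac{\mu_x-c_j}{z_j}X\Big).
\]
The square of the block labeled $x\ne0$ is the scalar $1+(\mu_x-c_j)^2/z_j^2\ge1$, so Theorem~\ref{thm:shift} applies. We attach the index $j$ to the objects it defines. Inverting the blocks shows that the $x$ block of $\ket{w_j}$ has squared norm
\[
s_{jx}=\frac{\mu_x^2z_j^2}{(\mu_x-c_j)^2+z_j^2},
\]
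and contributes the same amount to $\braket{w_j|\Omega_j|w_j}$. The denominator is at least $z_j^2$, and it also equals $(\lambda-\mu_x\cos\theta_j)^2+\mu_x^2\sin^2\theta_j$. Together with Lemma~\ref{lem:cap}(c), this gives
\begin{equation}\label{eq:probe}
s_{jx}\le\min\{\mu_x^2,u\},\qquad\|w_j\|^2\le\bar A,\qquad\sum_j\braket{w_j|\Omega_j|w_j}=\frac k2A_k(u).
\end{equation}

The drive $aH\otimes I$ has rate $a$. The only other unknown part of $K_j(a)$ is $\sum_x\mu_xQ_{jx}$, where $Q_{jx}=\proj{P_x}\otimes X/z_j$. To the basis state $\ket{P_x}\ket\pm$ of a probe we assign the \emph{query vector} $\pm\mathbf 1_x/z_j$ if $x\ne0$, and $0$ if $x=0$. The query vector $v$ of a basis state of several probes is the sum of their query vectors. The sum of these unknown parts over all probes is then diagonal, with eigenvalue $\ip\mu v$.

\subsection{Running Many Probes at Once}

We implement this diagonal Hamiltonian jointly, up to a scalar. Let $\clip(y)$ be the point of $[-\Lambda,\Lambda]$ nearest to $y$, applied to Hermitian matrices through their eigenvalues. For a random Hermitian $Y$, define the norm $\|Y\|_{(2p)}=(\E\Tr[Y^{2p}]/d)^{1/(2p)}$.

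\begin{lem}[Clipped Queries]\label{lem:clip}
For any known \emph{reference vector} $v'$, the diagonal Hamiltonian with eigenvalues
\[
\ell_{v'}(v)=\Tr\big[H\clip(P(v-v'))\big]/d
\]
has rate $2\Lambda$. If $v,v'$ are random and $\|P(v-v')\|_{(2p)}\le\Lambda/2$, then
\[
\E\,\big|\ell_{v'}(v)-\ip\mu{v-v'}\big|^2\le L^2\Lambda^24^{-p}.
\]
\end{lem}

\begin{proof}
Put $Y=P(v-v')$, and let $Y_0$ be the traceless part of $\clip(Y)$. Then $\|Y_0\|\le2\Lambda$, so $\rho_v=(I+Y_0/(2\Lambda))/d$ is a state. Since $H$ is traceless, $\ell_{v'}(v)=2\Lambda\Tr[H\rho_v]$, and Fact~\ref{fact:rate} gives the rate. By Cauchy--Schwarz, the error is at most $L\|Y-\clip(Y)\|_F$. Now apply $(y-\clip(y))^2\le\Lambda^2(y/\Lambda)^{2p}$ to the eigenvalues of $Y$.
\end{proof}

Suppose that we measure at most $B_*$ independent probes of each type, and that each gives a nonzero query vector with probability at most $16\bar a^2\bar A$. By Theorem~\ref{thm:shift}(b) and \eqref{eq:probe}, this holds for the states $\ket{\psi_j(a)}$ and $e^{-iK_j(a)t}\ket e$ whenever $0\le a\le\bar a$. Then \eqref{eq:z} and Lemma~\ref{lem:moment} in Appendix~\ref{app:moment} show that the total query vector satisfies
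\begin{equation}\label{eq:conc}
\|P(v-\E v)\|_{(2p)}\le\Lambda/6,\qquad\E\|v-\E v\|^2\le\sigma^2 .
\end{equation}

An independent sample of $v$ is thus a good reference vector. During filtering, however, $\E v$ may oscillate rapidly, so one sample would not stay useful. We remove the oscillation by starting the probes at exponentially distributed times.

\begin{lem}[Batch Preparation]\label{lem:batch}
For $0\le a\le\bar a$, one can prepare $2B$ copies of $\ket{\psi_j(a)}$ for every $j$, with negligible total error in trace distance, in total evolution time $\Ot(\Lambda+\bar akB_*)$.
\end{lem}

\begin{proof}
An \emph{ideal run of size $N$} has $N$ probes of each type, each in the state $\ket e$ and with its own clock from Lemma~\ref{lem:filter}. Each probe receives an independent classical start time $s\le0$ with density $e^{s/T_0}/T_0$. At time $t\le0$, a probe with clock value $\tau$ evolves under $K_j(a)$ if $0\le t-s<\tau$. Otherwise it is idle, and its query vector is defined to be zero.

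Let $v(t)$ be the total query vector obtained if all clocks and probes of the ideal run are measured at time $t$. Over the start times and the outcomes, its summands are independent, so \eqref{eq:conc} holds for $N\le B_*$. Let $h_j(t')$ be the mean query vector of a probe of type $j$ at time $t'$ after its start. It vanishes for $t'\ge T_0$. Hence, for every $t\le0$,
\begin{equation}\label{eq:self}
\E v(t)=N\sum_j\int_0^{T_0}h_j(t')\,\frac{e^{(t-t')/T_0}}{T_0}\,dt'=Ne^{t/T_0}\,\bar v ,
\end{equation}
where $\bar v$ depends on neither $N$ nor $t$.

We simulate runs of sizes $N=1,2,4,\dots,B_*$ in turn, on fresh probes, over the interval $[-pT_0,0]$. We abort if some start time precedes this interval, which has negligible probability. Every run except the last is measured at time $0$, giving a query vector $v^{(N)}$. In the run of size $N$ we replace $\ip\mu v$ by $\ell_{v'(t)}(v)$, where
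\[
v'(t)=2e^{t/T_0}v^{(N/2)}\quad(N\ge2),\qquad v'(t)=0\quad(N=1).
\]
The resulting Hamiltonian has rate $2\Lambda+\bar akB_*$, which gives the claimed evolution time.

For $N=1$ the replacement is exact, since $\|P(v)\|\le kp/\lambda\le\Lambda$ by \eqref{eq:z}. For $N\ge2$, suppose first that $v^{(N/2)}$ comes from an ideal run. By \eqref{eq:self}, $v(t)$ and $v'(t)$ have the same mean. So \eqref{eq:conc} gives
\[
\|P(v(t)-v'(t))\|_{(2p)}\le\Lambda/6+2\Lambda/6=\Lambda/2 .
\]
Subtract the scalar $\ip\mu{v'(t)}$ from the ideal Hamiltonian, which changes only a global phase. The simulated Hamiltonian then differs from it by the diagonal operator $R(t)$ with eigenvalues $\ell_{v'(t)}(v)-\ip\mu{v-v'(t)}$. If $\ket{\Psi(t)}$ is the ideal state, Duhamel's formula bounds the distance between the final states by $\int\|R(t)\ket{\Psi(t)}\|\,dt$. The squared integrand is the mean square of the eigenvalue of $R(t)$ under the Born distribution. By Lemma~\ref{lem:clip} and Jensen's inequality, the distance averaged over the start times and $v^{(N/2)}$ is therefore at most $pT_0L\Lambda2^{-p}$.

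Using the actual sample $v^{(N/2)}$ adds at most its total variation distance from the ideal sample. Thus the errors of successive runs add, and their sum is negligible.

In the last run, a probe has completed its filter if $s\le-T_0$, which has probability greater than $1/3$. We test the clocks of these probes. In the ideal run, each probe independently completes and passes with probability at least $1/6$. By the Chernoff bound and $B_*\ge48(B+p)$, each type has at least $2B$ passing probes except with probability $e^{-p}$. Each of them is within trace distance $2^{-p}$ of $\ket{\psi_j(a)}$.
\end{proof}

\subsection{Reading Out the Energy}

A reference vector shifts the measured energy by a linear function of $\mu$. A single reference vector may be too long for this shift to be estimated cheaply. We therefore extrapolate first and correct afterwards.

\begin{proof}[Proof of Theorem~\ref{thm:cap}]
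Define an analytic scalar function and an analytic vector function by
\[
\mathcal E(a)=B\sum_jE_j(a),\qquad V(a)_x=B\sum_j\Tr[\Pi_j(a)Q_{jx}].
\]
For each node $a_i$ of Lemma~\ref{lem:extra}, prepare the probes of Lemma~\ref{lem:batch}. Up to a negligible error we may take them to be exact. Measure $B$ probes of each type to get a total query vector $v_i$, whose mean is $V(a_i)$. The remaining probes are in an eigenstate of their total Hamiltonian minus $\ip\mu{v_i}$, with eigenvalue
\[
\omega_i=\mathcal E(a_i)-\ip\mu{v_i},\qquad|\omega_i|\le Bk(1+Lk/\lambda).
\]
Control this shifted Hamiltonian on one qubit, and use Fact~\ref{fact:freq} to estimate $\omega_i$ to error $1$ with failure probability $2^{-p}$. The total duration is $\mathrm{poly}(p)$.

We implement this evolution with $\ell_{v_i}(v)$ in place of $\ip\mu{v-v_i}$, at rate $2\Lambda+\bar akB$. In the ideal evolution the probes stay in their eigenstate, so their query vector is at all times an independent copy of $v_i$. By \eqref{eq:conc}, Lemma~\ref{lem:clip} and Duhamel's formula, the replacement again causes a negligible error.

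Next, set $v_*=\sum_i\gamma_iv_i$. Theorem~\ref{thm:shift}, \eqref{eq:probe} and Lemma~\ref{lem:extra} give
\[
\Big|\sum_i\gamma_i\omega_i+\ip\mu{v_*}+\frac{Bk}2A_k(u)\Big|=\Big|\sum_i\gamma_i\mathcal E(a_i)-\tfrac12\mathcal E''(0)\Big|\le GBk\,2^{-p}.
\]
An estimate of $\ip\mu{v_*}$ to error $G$ therefore yields $A_k(u)$ to error $4G/(Bk)+2G2^{-p}\le\xi$. By Fact~\ref{fact:linear}, this estimate costs $\Ot(\|v_*\|/G)$, and it remains to bound $\|v_*\|$.

For fixed $j$, the operators $Q_{jx}$ act on orthogonal blocks and have norm $1/z_j$. The trace norm bound in Theorem~\ref{thm:shift} thus gives $\sum_x|\Tr[\Pi_j(a)Q_{jx}]|\le2/z_j$. Hence $\|V(a)\|\le2Bkp/\lambda$ on the disc $|a|\le1/(4L)$. Moreover, $s_{jx}\le\lambda|\mu_x|$ by \eqref{eq:probe}, so
\[
\big|\tfrac12V''(0)_x\big|\le B\sum_j\frac{s_{jx}}{z_j}\le Bkp\,|\mu_x| .
\]
Applying Lemma~\ref{lem:extra} to $V$, and \eqref{eq:conc} to each $v_i-V(a_i)$, we obtain
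\begin{equation}\label{eq:vstar}
\frac{\E\|v_*\|}G\le\sigma+\frac{BkpL}G+2^{-p}\,\frac{2Bkp}\lambda\le\sigma+\frac{8pL}\xi+\frac{2k}\lambda .
\end{equation}
We abort if $\|v_*\|/G$ exceeds ten times the right-hand side, which has probability at most $1/10$. For large $C$, the whole procedure succeeds with probability at least $4/5$. Its evolution time is within the claimed bound by \eqref{eq:budget}. The median of $\mathcal O(\log(1/\delta))$ repetitions succeeds with probability at least $1-\delta$.
\end{proof}

One repetition is summarized below.

\begin{algorithm}[H]
\caption{Subroutine: Capped Weight Estimation}
\begin{algorithmic}[1]
\REQUIRE Forward evolution under $H$, parameters $L,u,k,\xi,\bar A$
\FOR{$i=0,\dots,2p^2$}
\STATE Prepare $2B$ copies of each $\ket{\psi_j(a_i)}$ by Lemma~\ref{lem:batch}
\STATE Measure $B$ probes of each type to obtain $v_i$
\STATE On the other probes, with reference vector $v_i$, find an estimate $\hat\omega_i$ of $\omega_i$ to error $1$
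\ENDFOR
\STATE Set $v_*\leftarrow\sum_i\gamma_iv_i$, and abort if $\|v_*\|/G$ exceeds ten times the bound in \eqref{eq:vstar}
\STATE Find an estimate $\hat y$ of $\ip\mu{v_*}$ to error $G$
\RETURN $-\frac2{Bk}\big(\hat y+\sum_i\gamma_i\hat\omega_i\big)$
\ENSURE $A_k(u)$ to error $\xi$, with probability at least $4/5$
\end{algorithmic}
\end{algorithm}

\section{Sparsity Testing}

\begin{prob}[Tolerant Sparsity Testing]\label{prob:sparse}
Given $M\ge1$ and $0\le\epsilon_1<\epsilon_2\le L$, decide whether $D_M(H)\le\epsilon_1$ or $D_M(H)\ge\epsilon_2$, under the promise that one of these holds.
\end{prob}

\subsection{Upper Bound}

Write $g=\epsilon_2^2-\epsilon_1^2$, $l=\lceil\ln(16L^2/g)\rceil$ and $f_k(u)=A_k(u)-Mu$. Each $f_k$ is concave, because $u\mapsto u\,m_k(\mu_x^2/u)$ is the perspective of a concave function. The next lemma shows that small caps $u$ need only small orders $k$.

\begin{lem}\label{lem:witness}
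For all $u>0$ and $k\ge2$, we have $f_k(u)\le D_M(H)^2$. If $D_M(H)\ge\epsilon_2$, then there is a $u\in[g/(16M),L^2/M]$ such that $f_k(u)\ge\epsilon_2^2-g/4$ whenever
\[
k-1\ge64\,l\,\min\{\epsilon_2^2,Mu\}/g .
\]
\end{lem}

\begin{proof}
Call the $M$ largest coefficients the head, and the others the tail. By Lemma~\ref{lem:cap}(a), the head contributes at most $Mu$ to $A_k(u)$, and the tail at most $D_M(H)^2$. This proves the first claim. For the second, let $u_0=\mu_{(M)}^2$, so that $Mu_0\le L^2-\epsilon_2^2$.

Suppose that $Mu_0\ge\epsilon_2^2$. Put $\beta=g/(16\epsilon_2^2)$ and $u=u_0/(1+\beta)$. Then $Mu\ge\epsilon_2^2/2$, so $k-1\ge2l/\beta$. By Lemma~\ref{lem:cap}(b), the head contributes at least
\[
Mu\big(1-(1+\beta)^{-(k-1)}\big)\ge Mu-L^2e^{-l}\ge Mu-g/16 .
\]
Every tail coefficient has $\min\{\mu_x^2,u\}\ge\mu_x^2/(1+\beta)$. By Lemma~\ref{lem:cap}(a) and $1/k\le\beta$, the tail contributes at least $(1-2\beta)\epsilon_2^2=\epsilon_2^2-g/8$.

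Suppose instead that $Mu_0<\epsilon_2^2$, and put $u=u_0+g/(16M)$. Then $Mu\le2\epsilon_2^2$, so $k-1\ge32\,lMu/g$. By Lemma~\ref{lem:cap}(a), the head contributes at least $(1-1/k)Mu_0\ge Mu-g/16-g/32$. Every tail coefficient has $\mu_x^2/u\le1-g/(16Mu)$. By Lemma~\ref{lem:cap}(b), the tail contributes at least $(1-e^{-l})\epsilon_2^2\ge\epsilon_2^2-g/16$.

In both cases $u$ lies in the stated range and the total loss is less than $g/4$.
\end{proof}

\begin{thm}\label{thm:test}
Problem~\ref{prob:sparse} can be decided with probability at least $1-\delta$, using only forward evolution, in total evolution time
\[
T=\Ot\left(\frac{\sqrt M}{\epsilon_2-\epsilon_1}+\frac L{\epsilon_2^2-\epsilon_1^2}\right).
\]
\end{thm}

\begin{proof}
We examine the intervals $[U/2,U]$ for $U=L^2/M,\ L^2/(2M),\dots$, as long as $U\ge g/(16M)$. They cover the range in Lemma~\ref{lem:witness}. On each interval we estimate values of $f_k$ by Theorem~\ref{thm:cap}, with
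\begin{equation}\label{eq:params}
k=1+\left\lceil\frac{64\,l\min\{\epsilon_2^2,MU\}}g\right\rceil,\qquad\bar A=2(MU+\epsilon_2^2),\qquad\xi=\frac g{112\,l}.
\end{equation}
We first estimate $f_k(U/2)$. We then perform $3l$ rounds of ternary search. Each round estimates $f_k$ at the two trisection points of the current interval and discards the outer third next to the smaller estimate. Finally, we estimate $f_k$ at one point of the remaining interval. We report \texttt{FAR} as soon as any estimate exceeds $\epsilon_1^2+g/2$, and \texttt{CLOSE} if this never happens. There are $\mathcal O(l^2)$ estimates, and we divide the failure probability $\delta$ equally among them. Assume from now on that every call with a valid bound $\bar A$ succeeds.

All these bounds are in fact valid. As $A$ is increasing, it suffices to check that $A(U)\le2(MU+\epsilon_2^2)$. This holds initially because $A\le L^2$. If we proceed to the next interval, the estimate at $U/2$ shows that $f_k(U/2)\le\epsilon_2^2$. Lemma~\ref{lem:cap}(a) then gives $A(U/2)\le2A_k(U/2)\le2(MU/2+\epsilon_2^2)$.

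If $D_M(H)\le\epsilon_1$, every estimate is at most $\epsilon_1^2+\xi$, and we report \texttt{CLOSE}. Suppose that $D_M(H)\ge\epsilon_2$, and that we reach the interval containing the point from Lemma~\ref{lem:witness}. Consider a round with trisection points $u_1<u_2$ that discards the left third, the other case being symmetric. Then $f_k(u_1)\le f_k(u_2)+2\xi$, so concavity gives $f_k\le f_k(u_1)+2\xi$ on the discarded part. Each round thus lowers the maximum over the retained interval by at most $2\xi$.

Since $A_k$ is concave and nonnegative on $(0,\infty)$, we have $0\le A_k'(u)\le A_k(u)/u$. Hence $|f_k'|\le2L^2/U$ on $[U/2,U]$, and $f_k$ varies by at most $L^2(2/3)^{3l}\le g/16$ on the final interval. The last estimate is therefore at least
\[
\epsilon_2^2-g/4-g/16-(6l+1)\xi\ge\epsilon_2^2-3g/8>\epsilon_1^2+g/2,
\]
and we report \texttt{FAR}.

For the cost, every call has $Mu\ge g/32$, so $k=\Ot(\min\{\epsilon_2^2,Mu\}/g)$. Also $\bar A=\mathcal O(\max\{\epsilon_2^2,Mu\})$. It follows that
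\[
\frac{k\bar A}{u\,\xi}=\Ot\Big(\frac{M\epsilon_2^2}{g^2}\Big),\qquad\frac k{\sqrt u}=\Ot\Big(\frac{\sqrt M\epsilon_2}g\Big),\qquad\frac L\xi=\Ot\Big(\frac Lg\Big).
\]
The theorem follows from $\epsilon_2/g\le1/(\epsilon_2-\epsilon_1)$.
\end{proof}

\begin{algorithm}[H]
\caption{Tolerant Sparsity Testing}
\begin{algorithmic}[1]
\REQUIRE Forward evolution under $H$, parameters $L,M,\epsilon_1,\epsilon_2,\delta$
\STATE Set $U\leftarrow L^2/M$
\WHILE{$U\ge g/(16M)$}
\STATE Set $k,\bar A,\xi$ as in \eqref{eq:params}, and estimate $f_k(U/2)$
\STATE Run $3l$ rounds of ternary search on $[U/2,U]$, then estimate $f_k$ at a remaining point
\STATE If any estimate exceeded $\epsilon_1^2+g/2$, return \texttt{FAR}
\STATE Set $U\leftarrow U/2$
\ENDWHILE
\RETURN \texttt{CLOSE}
\ENSURE The answer to Problem~\ref{prob:sparse}, with probability at least $1-\delta$
\end{algorithmic}
\end{algorithm}

\subsection{Lower Bound}

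An algorithm with short evolution time has an acceptance probability that is band-limited in each coefficient. As a result, certain pairs of ensembles are exactly indistinguishable.

\begin{lem}\label{lem:band}
Let $H=\sum_{i=1}^N\mu_iP_{x_i}$ have independent, identically distributed coefficients. If two laws for the coefficients have characteristic functions that agree on $[-2T,2T]$, then any algorithm with total evolution time at most $T$ has the same average acceptance probability under both. This remains true if reversed and controlled queries are allowed, at cost $|t|$.
\end{lem}

\begin{proof}
Fix the internal randomness and a measurement record. The probability of the record is the squared norm of a vector obtained by applying fixed contractions and queries whose durations satisfy $\sum_q|t_q|\le T$. Replace each query by a Lie--Trotter product of factors
\[
e^{-i\mu_iP_{x_i}s}=e^{-i\mu_is}\,\frac{I+P_{x_i}}2+e^{i\mu_is}\,\frac{I-P_{x_i}}2 ,
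\]
or of their controlled versions. The probability becomes a finite linear combination of functions $e^{i\ip\omega\mu}$ in which every coordinate of $\omega$ lies in $[-2T,2T]$. By independence, its mean is the same under both laws. The approximations lie in $[0,1]$ and converge pointwise in $\mu$, so the exact probabilities also have equal means. Now sum over the accepting records.
\end{proof}

\begin{lem}\label{lem:laws}
There are symmetric laws $\nu_0,\nu_1$ of finite variance whose characteristic functions agree on $[-1,1]$, such that $\nu_0(\{0\})=3/8$, $\nu_1$ is supported on $|y|\ge\pi/2$, and the means $\kappa_b=\E_{\nu_b}|y|$ satisfy $\kappa_1>\kappa_0$.
\end{lem}

\begin{proof}
Let $\chi$ be $3/4$ times the density of a sum of four independent uniform variables on $[-1/4,1/4]$. Then $\chi\ge0$, $\chi(0)=1$, and $\chi$ vanishes outside $(-1,1)$. Its inverse Fourier transform is $\frac3{8\pi}\sinc^4(y/4)$. Let $\nu_b$ give mass $\frac38\sinc^4(y/4)$ to each $y\in\pi(\mathbb Z+b/2)$. By Poisson summation, the Fourier transform of $\nu_b$ is
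\[
\chi_b(t)=\sum_{m\in\mathbb Z}(-1)^{bm}\chi(t+2m).
\]
So both measures have mass one, and $\chi_0=\chi_1$ on $[-1,1]$. The masses decay as $y^{-4}$, so the variances are finite. Finally, $\kappa_b=\frac2\pi\int_0^\infty(1-\chi_b(t))\,t^{-2}dt$, and $\chi_0\ge\chi_1$ with strict inequality near $t=2$.
\end{proof}

\begin{thm}\label{thm:lower}
There is an absolute constant $c>0$ such that the following holds for $M\ge1$ and $0\le\epsilon_1<\epsilon_2\le cL$. For $n\ge M$, deciding Problem~\ref{prob:sparse} with probability $2/3$ requires total evolution time
\[
T=\Omega\left(\frac{\sqrt M}{\epsilon_2-\epsilon_1}\right),
\]
even with reversed and controlled queries. With forward queries only and $n$ sufficiently large, it also requires $T=\Omega(L/(\epsilon_2^2-\epsilon_1^2))$.
\end{thm}

\begin{proof}
Put $\Delta=\epsilon_2-\epsilon_1$. Choose $2M$ pairwise anticommuting Pauli operators $P_{x_i}$. Every real combination of them satisfies $\|H\|=\|\mu\|$. If $M$ is below any fixed constant, use the two Hamiltonians $\epsilon_2\sum_{i\le M}P_{x_i}+\epsilon_bP_{x_{M+1}}$ for $b=1,2$. They have $D_M=\epsilon_b$ and differ by $\Delta$ in norm, so Duhamel's formula gives $T=\Omega(1/\Delta)$. We may therefore assume that $M$ is large.

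Draw $y_1,\dots,y_{2M}$ independently from $\nu_b$. Put $\kappa=\kappa_1-\kappa_0$ and $\bar\kappa=(\kappa_0+\kappa_1)/2$. For an absolute constant $C_0$, the following hold with probability tending to one as $M\to\infty$:
\begin{equation}\label{eq:lln}
\frac1M\sum_iy_i^2\le C_0,\qquad\Big|\min_{|S|=M}\frac1M\sum_{i\in S}y_i+\kappa_b\Big|\le\frac\kappa4 .
\end{equation}
The first is the law of large numbers. For the second, $\sum_i\min\{y_i,0\}/M\to-\kappa_b$ in probability. By symmetry, the $M$ smallest entries differ from the negative entries only by zeros and $o(M)$ other entries. The latter contribute $o(M)$ by Cauchy--Schwarz. Set $c_1=\kappa^2/(32C_0)$.

Suppose first that $\Delta\ge c_1\epsilon_2$. Take $\mu_i=hy_i$ for $i\le\lfloor3M/2\rfloor$, with $h=\epsilon_2/\sqrt M$, and no other terms. Under $\nu_0$ the expected number of nonzero coefficients is at most $15M/16$, so $D_M(H)=0$ with probability tending to one. Under $\nu_1$ we have $D_M(H)^2\ge\lfloor M/2\rfloor(\pi h/2)^2\ge\epsilon_2^2$.

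Suppose next that $\Delta<c_1\epsilon_2$. Let $\eta=8\Delta/\kappa$, and let $\alpha$ be the positive root of $\alpha^2-2\alpha\eta\bar\kappa=\epsilon_2^2$, so that $\epsilon_2\le\alpha=\mathcal O(\epsilon_2)$. Take $\mu_i=\alpha/\sqrt M+hy_i$ for $i\le2M$, with $h=\eta/\sqrt M$. Then $D_M(H)^2=\min_{|S|=M}\frac1M\sum_{i\in S}(\alpha+\eta y_i)^2$. Under $\nu_0$, \eqref{eq:lln} gives
\[
D_M(H)^2\ge\alpha^2-2\alpha\eta(\kappa_0+\kappa/4)\ge\epsilon_2^2 .
\]
Under $\nu_1$ it gives
\[
D_M(H)^2\le\alpha^2-2\alpha\eta(\kappa_1-\kappa/4)+C_0\eta^2=\epsilon_2^2-4\alpha\Delta+C_0\eta^2\le\epsilon_2^2-2\epsilon_2\Delta\le\epsilon_1^2 .
\]

In both cases $h=\mathcal O(\Delta/\sqrt M)$, and \eqref{eq:lln} implies $\|H\|=\mathcal O(\epsilon_2)\le L$ when $c$ is small. For large $M$, the two ensembles thus satisfy opposite promises with probability at least $9/10$. Stop the tester at time $T$ on inputs outside the promise. It then reports \texttt{CLOSE} with probability at least $3/5$ on one ensemble and at most $2/5$ on the other. But the characteristic functions of the coefficients agree on $[-1/h,1/h]$. Lemma~\ref{lem:band} forces $T>1/(2h)=\Omega(\sqrt M/\Delta)$.

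The second bound is due to Kale and Kallaugher \cite{KK}, and we include a short version of their reduction. By the certification lower bound of \cite[Result 2]{ELZ} and rescaling, the following holds on sufficiently many qubits, for $\epsilon/L$ below an absolute constant. Deciding whether a traceless $K$ with $\|K\|\le L/2$ is zero or has $\|K\|_F\ge\epsilon$ takes forward time $\Omega(L/\epsilon^2)$.

Take $\epsilon^2=8g$ and $F=((X+Z)/\sqrt2)^{\otimes m}$, and define on three registers
\[
H=\frac{I+F}2\otimes K\otimes I+\epsilon_1\,I\otimes I\otimes F .
\]
This is traceless and has norm at most $L$. By Fact~\ref{fact:rate}, it can be simulated from $K$ at rate $1$. If $K=0$, then $D_M(H)\le\epsilon_1$. If $\|K\|_F\ge\epsilon$, the Pauli terms coming from either copy of $F$ have total squared weight at least $\epsilon_1^2+2g$, and each has squared weight at most $L^22^{-m}$. For large $m$ this gives $D_M(H)\ge\epsilon_2$. So a sparsity tester for $H$ decides the problem for $K$, and needs time $\Omega(L/g)$.
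\end{proof}

\appendix

\section{Properties of the Rational Cap}\label{app:cap}

The function $m_k$ is familiar as the utilization of a finite-buffer queue. We verify the properties we need directly.

\begin{proof}[Proof of Lemma~\ref{lem:cap}]
Let $S(r)=1+r+\dots+r^{k-1}$, so that $m_k=1-1/S=r(1-r^{k-1}/S)$. For $r\ge1$ we have $S\ge\max\{k,r^{k-1}\}$, and for $r\le1$ we have $S\ge\max\{1,kr^{k-1}\}$. This proves (a) and (b).

For (c), the function $m_k(y^2)/y^2=(y^{2k-2}-1)/(y^{2k}-1)$ vanishes at infinity. Its poles are simple and lie at $\zeta=e^{\pm i\theta_j}$, with residues $(\zeta^{-1}-\zeta)/(2k)=\mp i\sin\theta_j/k$. Combining conjugate pairs in the partial fraction expansion gives (c).

Concavity is equivalent to $SS''\le2S'^2$. Fix $r>0$, and let $N$ take the value $i\in\{0,\dots,k-1\}$ with probability $r^i/S$. The inequality then reads $\E[N(N-1)]\le2(\E N)^2$. Given $N\ge i$, the variable $N-i$ has the law of $N$ conditioned on $N\le k-1-i$, so its mean is at most $\E N$. Therefore
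\[
\tfrac12\E[N(N-1)]=\sum_{i=1}^{k-1}\Pr[N\ge i]\;\E[N-i\mid N\ge i]\le(\E N)^2 .\qedhere
\]
\end{proof}

\section{Moment Bound for Random Pauli Sums}\label{app:moment}

The following estimate uses the standard symmetrization and Khintchine argument. Working with the normalized trace keeps it independent of the dimension.

\begin{lem}\label{lem:moment}
Let $v=\sum_iv_i$ be a sum of independent random vectors. Suppose that each $v_i$ is either $0$ or of the form $\pm b_i\mathbf 1_x$, where the sign and $x$ are random and $b_i\in(0,b]$ is fixed. If $\sum_ib_i^2\Pr[v_i\ne0]\le\sigma^2$, then
\[
\E\|v-\E v\|^2\le\sigma^2,\qquad\|P(v-\E v)\|_{(2p)}\le2p(\sigma+b).
\]
\end{lem}

\begin{proof}
The first bound follows from independence. For the second, let $\varepsilon_i$ be independent uniform signs. Symmetrization gives
\[
\|P(v-\E v)\|_{(2p)}\le2\Big\|\sum_i\varepsilon_iP(v_i)\Big\|_{(2p)}.
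\]
Condition on the $v_i$, put $S=\sum_i\|v_i\|^2$, and expand the $2p$-th power. Each product of signs has mean $0$ or $1$, and each product of Pauli operators has normalized trace of modulus at most $1$. Hence
\[
\E_\varepsilon\frac1d\Tr\Big[\Big(\sum_i\varepsilon_iP(v_i)\Big)^{2p}\Big]\le\E_\varepsilon\Big(\sum_i\varepsilon_i\|v_i\|\Big)^{2p}\le(2p-1)!!\,S^p\le(pS)^p .
\]
Each $\|v_i\|^2$ is at most $b^2$ and is independent of the rest of $S$. So for $t\ge0$ and integers $q\ge1$,
\[
\E(S+t)^q\le(\sigma^2+t)\,\E(S+t+b^2)^{q-1}.
\]
Iterating from $t=0$ and $q=p$ gives $\E S^p\le(\sigma^2+pb^2)^p$. The norm in question is thus at most $2\sqrt{p(\sigma^2+pb^2)}\le2p(\sigma+b)$.
\end{proof}

\end{document}
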